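# Intuitionistic New Foundations proves Infinity, but not stratified excluded middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let iNF be Quine's New Foundations with intuitionistic logic. We prove in iNF that there is a set satisfying Peano's axioms. This settles the question whether iNF proves Infinity and interprets Heyting arithmetic. It follows that iNF is at least as strong as Mac Lane set theory. We also show that iNF does not prove excluded middle for stratified formulas, provided NF does not prove its own inconsistency. The main device is to measure a set by a pointed graph attached to it.

## 1. Introduction

The axioms of NF are extensionality and comprehension for stratified formulas. A formula is *stratified* if its variables can be given integer types so that x = y joins variables of equal type and, in x ∈ y, the type of y is one more than that of x. The theory iNF has the same axioms and intuitionistic logic.

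### Previous results

Specker [15] proved Infinity in NF by an essentially classical argument. Holmes and Wilshaw [10] proved that NF, and hence iNF, is consistent. The following was known about iNF.

- It proves that the universe V is not finite (see [3, §1]). This gives no infinite set, because intuitionistically there might still be a largest finite cardinal.
- Beeson [3] obtained an infinite set and an interpretation of Heyting arithmetic HA from an additional counting axiom. That axiom is unprovable even in NF.
- Dzierzgowski [6] constructed models in which excluded middle fails for certain unstratified sentences.

Forster [8] drew attention to the problem of interpreting HA in iNF. Beeson's 2026 development of iNF [2] lists five open questions. The first is whether the set 𝔽 of finite cardinals is infinite. The second asks for a specific unprovable instance of excluded middle.

### New results

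A *Peano system* is a set N with an element 0 and an injective function s: N → N that omits 0, such that every subset of N containing 0 and closed under s is N.

**Theorem A.** iNF proves that a Peano system exists, and that successor is a total injective function on 𝔽 omitting zero. In particular iNF interprets HA.

**Corollary B.** iNF interprets the classical theory NFU + Infinity. Hence Con(iNF) implies the consistency of classical simple type theory with Infinity and of Mac Lane set theory.

**Theorem C.** Suppose NF + Con(NF) is consistent. Let σ be the stratified sentence ∀x∀y (x ∈ y ∨ ¬ x ∈ y). Then iNF does not prove σ ∨ ¬σ.

The hypothesis of Theorem C holds if NF is Σ₁-sound, for example if it has an ω-model. Theorem A and Corollary B need no hypothesis. Theorem C shows that Theorem A cannot be reduced to Specker's theorem by first deriving stratified excluded middle. We do not settle whether iNF interprets NF itself.

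### Method

Dowek and Miquel [5], following Aczel [1], rebuild intuitionistic set theory by replacing sets with pointed graphs and equality with bisimilarity. An edge relation joins objects of a single sort, so it supports constructions that membership does not. Extensionality becomes a theorem about graphs.

Our treatment of cardinality also uses pointed graphs. To a set S we attach the pointed graph in which a step deletes one element. Deletion is relative to a truth value that replaces falsity, as in Friedman's translation [9]. The levels of these graphs form a Peano system unless the ambient set has bounded size, in the sense discussed by Coquand and Spiwack [4]. In the bounded case, an extensionality lemma for the graphs gives an exponential bound on the *full* intuitionistic power set. That bound lets us apply Specker's method of counting towers of exponentials modulo 3.

Sections 2–6 use intuitionistic logic only.

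## 2. Type theory and finite sets

Sections 2–5 take place in intuitionistic higher-order logic, IHOL. Its types are built from a base type X and a unit type 1 by products ρ × τ and power types Pτ. Its axioms are those for the unit and for pairs, extensionality, and comprehension for all formulas. It has no axiom of infinity or choice. Functions are functional relations.

Put Ω = P1. We identify A ∈ Ω with the proposition that A is inhabited. By comprehension, every formula has a truth value in Ω.

The *finite* subsets of a type form the least family that contains ∅ and is closed under F ↦ F ∪ {c} for c ∉ F. A subset J of F is *detachable* if ∀i ∈ F (i ∈ J ∨ i ∉ J). We use the following standard facts. They are proved by induction on finite sets and do not need Infinity (compare [2] and [12, D5.4]).

1. A finite set has decidable equality and admits a decidable linear order. Quantification over it preserves decidability. Choice holds for families indexed by it.
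2. Detachable subsets, bijective images, products and disjoint sums of finite sets are finite. So is the set 2^F of detachable subsets of a finite set F.
3. Sizes of finite sets, of the same or different types, satisfy trichotomy, the pigeonhole principle, and the elementary laws of sum, product and exponentiation.
4. Induction on the size of a detachable subset of a given finite set, upwards or downwards, is valid for every formula.

**Convention on numbers.** A *number* n is a finite set used only up to bijection. The numbers n+1, nm and 2ⁿ always exist, possibly in higher types. Numbers k ≤ n are represented by the initial segments of a linear order on n.

Inside a formula, a quantifier over numbers always ranges over the numbers below a given one, or over the finite subsets of a specified type. Thus each proof uses finitely many types, and no set of all numbers is assumed.

For f: n → Y, let Col(f) be the statement that f has a collision:

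$$\exists i,j\in n\ (i\ne j\ \wedge\ f(i)=f(j)).$$

Write **Y ≺ n** if every f: n → Y has a collision. This says that Y has fewer than n elements, without requiring Y to be finite or to have decidable equality.

The statement Y ≺ 0 is false. If Y ≺ n and n ≤ n′, then Y ≺ n′. If Y ≺ n and Z injects into Y, then Z ≺ n.

**Lemma 1.** Let I be finite and let φ be any formula. Suppose every detachable subset of I of size m has an element satisfying φ. Then there is a detachable J ⊆ I with |J| < m such that φ holds throughout I ∖ J.

*Proof.* We show by induction on |K| that the conclusion follows whenever K ⊆ I is detachable and φ holds on I ∖ K. If |K| < m, take J = K. Otherwise K has a detachable subset of size m, so φ(i) holds for some i ∈ K. Apply the induction hypothesis to K ∖ {i}. Finally take K = I. ∎

## 3. Deletion graphs

Fix a type Y. For A ∈ Ω, S ⊆ Y and y ∈ Y, put

$$S-_A y=\{z\in S : z=y\to A\}.$$

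The *deletion graph* G_A has the subsets of Y as nodes. The children of S are the sets S −_A y with y ∈ S. If A is false and S is finite of size n, the pointed graph (G_A, S) is bisimilar to a path with n edges. It is therefore a picture of the Zermelo numeral n.

We treat all values of A together. Let W(Y) = P(Ω × PY), and define Φ: W(Y) → W(Y) by

$$\Phi U=\{(A,S):\forall y\in S\ \ (A,\,S-_A y)\in U\}.$$

For a number n, define the *level*

$$L_n=\{(A,S):\forall f\colon n\to S\ \ ((\mathrm{Col}(f)\to A)\to A)\}.$$

It is an element of W(Y) whatever the type of n, and it depends only on the size of n. By part (a) below, (A,S) ∈ Lₙ says that (G_A, S) has height less than n, with A in the role of falsity.

**Lemma 2.**

(a) L₀ = {(A,S) : A} and Lₙ₊₁ = ΦLₙ.

(b) If k ≤ n, then L_k ⊆ Lₙ. If S ⊆ S′ and (A,S′) ∈ Lₙ, then (A,S) ∈ Lₙ.

(c) If S ≺ n, then (A,S) ∈ Lₙ for every A.

(d) If Lₙ₊₁ ⊆ Lₙ, then Y ≺ n.

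*Proof.* (a) The empty function has no collision, and (⊥ → A) → A is equivalent to A.

A function g: n+1 → S consists of a function f: n → S and an element y ∈ S. The implication Col(g) → A is equivalent to the conjunction of Col(f) → A and ∀i (f(i) = y → A). The second conjunct says that f takes its values in S −_A y. This gives Lₙ₊₁ = ΦLₙ.

(b) A collision of a restriction of f is a collision of f. A function into S is a function into S′.

(c) This is immediate from the definition.

(d) Let f: n → Y. Let S be its image and let A be the truth value of Col(f). By finite choice, every g: n+1 → S factors through f. By the pigeonhole principle, g has a collision. So (c) gives (A,S) ∈ Lₙ₊₁, and hence (A,S) ∈ Lₙ. Apply this to f. Since Col(f) → A holds, we obtain A, which is Col(f). ∎

Call Y *bounded* if Y ≺ F for some finite subset F of W(Y).

**Proposition 3.** If Y is not bounded, then

$$N=\{L_F : F\text{ is a finite subset of }W(Y)\}$$

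is a Peano system with zero L₀ and successor Φ.

*Proof.* Let n be the size of a finite subset of W(Y), and let j < k ≤ n. If L_j = L_k, then L_{j+1} ⊆ L_j, so Y ≺ j by Lemma 2(d). But j is also the size of a finite subset of W(Y), so this contradicts the hypothesis. Hence L_j ≠ L_k.

It follows that {L₀, …, Lₙ} is a finite subset of W(Y) of size n+1. Therefore ΦLₙ = Lₙ₊₁ belongs to N.

By trichotomy it also follows that L_F = L_G if and only if |F| = |G|, for finite F, G ⊆ W(Y). So Φ is injective on N and omits L₀.

Finally, let Z ⊆ N contain L₀ and be closed under Φ. Induction on F, using Lemma 2(a), gives L_F ∈ Z for every finite F ⊆ W(Y). ∎

The hypothesis of Proposition 3 is a negation. To obtain an infinite set, it is therefore enough to derive a contradiction from boundedness.

For S ⊆ Y and a number k, put

$$p_k(S)=\{A\in\Omega:(A,S)\in L_k\}\in P\Omega .$$

By Lemma 2(b), p_k reverses inclusions. By Lemma 2(a), whether A ∈ p_k(S) depends only on A and the bisimilarity class of (G_A, S). The next lemma shows that these graph invariants detect equality of nested sets.

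**Lemma 4 (extensionality for deletion graphs).** Suppose Y ≺ n and S ⊆ S′ ⊆ Y. If p_k(S) = p_k(S′) for 1 ≤ k ≤ n, then S = S′.

*Proof.* Let y ∈ S′, and let A be the truth value of y ∈ S. If z ∈ S and z = y, then A holds. Thus

$$S\subseteq S'-_A y. \tag{1}$$

We prove (A,S) ∈ L_k by downward induction on k ≤ n. The case k = n is Lemma 2(c).

Suppose k < n and (A,S) ∈ L_{k+1}. By hypothesis, (A,S′) ∈ L_{k+1} = ΦL_k. Hence (A, S′ −_A y) ∈ L_k. By (1) and Lemma 2(b), (A,S) ∈ L_k.

At k = 0 we obtain A. So y ∈ S. ∎

## 4. The size of a power set

**Lemma 5.** Suppose Y ≺ n and PΩ ≺ m. Let I be a finite set with a decidable linear order. Suppose we are given subsets S_i⁻ ⊆ S_i⁺ of Y, for i ∈ I, with S_i⁺ ⊆ S_j⁻ whenever i < j. Then there is a detachable J ⊆ I with |J| < nm such that S_i⁻ = S_i⁺ for all i ∈ I ∖ J.

*Proof.* Fix k with 1 ≤ k ≤ n. Call i *k-flat* if p_k(S_i⁻) = p_k(S_i⁺).

Since PΩ ≺ m, among any m distinct indices there are i < j with p_k(S_i⁺) = p_k(S_j⁺). We have S_i⁺ ⊆ S_j⁻ ⊆ S_j⁺, and p_k reverses inclusions. So j is k-flat. By Lemma 1, there is a detachable J_k with |J_k| < m outside which every index is k-flat.

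Choose such sets J₁, …, Jₙ by finite choice, and let J be their union. As n ≥ 1, we have |J| < nm. An index outside J is k-flat for every k, so Lemma 4 applies to it. ∎

**Proposition 6.**

(a) If PY ≺ 2ⁿ, then Y ≺ n.

(b) If Y ≺ n and PΩ ≺ m, then PY ≺ 2^{nm}.

*Proof.* (a) Let f: n → Y. The map t ↦ f[t] from 2ⁿ to PY has a collision, say f[t] = f[t′] with t ≠ t′. Since t and t′ are detachable, we may assume that some i lies in t ∖ t′. Then f(i) = f(j) for some j ∈ t′, and i ≠ j.

(b) Let K be finite of size 2^{nm}, and let (B_a) for a ∈ K be subsets of Y. We must find a ≠ b with B_a = B_b.

Order I = 2^K by decreasing size, breaking ties by any decidable linear order. Then s < t implies that s has an element outside t. For t ∈ I put

$$B^t=\{y\in Y:\forall a\in t\ \ y\in B_a\},\qquad S_t^-=\bigcup_{s<t}B^s,\qquad S_t^+=S_t^-\cup B^t .$$

Lemma 5 gives a detachable J ⊆ I with |J| < nm such that Bᵗ ⊆ S_t⁻ for t ∉ J. By the choice of the order,

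$$t\notin J\ \text{ and }\ y\in B^t\quad\Longrightarrow\quad y\in B_c\ \text{ for some } c\in K\setminus t. \tag{2}$$

Consider the map a ↦ {t ∈ J : a ∈ t} from K to 2^J. Since |2^J| < |K|, there are a ≠ b that belong to exactly the same members of J. We show that B_a = B_b.

Fix y ∈ Y. We claim that for every t ∈ I,

$$a\in t\ \text{ and }\ y\in B^t\quad\Longrightarrow\quad y\in B_b .$$

The proof is by induction on |K ∖ t|. Assume a ∈ t and y ∈ Bᵗ. If b ∈ t, we are done. If b ∉ t, then t separates a from b, so t ∉ J. By (2) there is c ∉ t with y ∈ B_c, and the induction hypothesis applies to t ∪ {c}.

Taking t = {a} gives B_a ⊆ B_b. The reverse inclusion is symmetric. ∎

Every case distinction in this proof concerns finite index sets. Membership in the sets B_a is never decided.

## 5. Three instances of ambiguity imply Infinity

Write e(n) = 2ⁿ. We colour the numbers 0, 1, 2, 4, 16, … cyclically by the residues modulo 3. Formally, for r ∈ ℤ/3, define

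$$C_r(n)\iff (n=0\wedge r=0)\ \vee\ \exists k<n\ \bigl(n=e(k)\wedge C_{r-1}(k)\bigr).$$

This recursion takes place below n. It therefore defines decidable formulas that depend only on the size of n. We say that n *has colour r* if C_r(n).

Since e is injective and never zero, induction shows that a number has at most one colour. If n has colour r, then e(n) has colour r+1.

**Lemma 7.** If n < n′ have the same colour, then e(e(e(n))) ≤ n′.

*Proof.* We first show, by induction on n′, that e(n) ≤ n′ for any coloured numbers n < n′. Write n′ = e(k) with k coloured. If k < n, the induction hypothesis for the pair k < n gives n′ = e(k) ≤ n, which is false. So n ≤ k and e(n) ≤ n′.

Now let n and n′ both have colour r. Neither e(n) nor e(e(n)) has colour r, so neither equals n′. Apply the first paragraph three times. ∎

For a type Y and r ∈ ℤ/3, let θ_r(Y) be the following sentence:

> There is a finite subset of W(Y), of size n say, such that C_r(n), ¬(Y ≺ n) and Y ≺ 2ⁿ.

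**Lemma 8.** If ¬θ₀(Y), ¬θ₁(Y) and ¬θ₂(Y), then Y is not bounded.

*Proof.* Suppose Y ≺ b, where b is the size of a finite subset of W(Y). For every coloured n ≤ b, the hypotheses give

$$\neg(Y\prec n)\ \to\ \neg(Y\prec 2^n).$$

We have ¬(Y ≺ 0). By induction, every coloured n ≤ b satisfies ¬(Y ≺ n), and therefore also ¬(Y ≺ 2ⁿ).

Being coloured is decidable, so there is a largest coloured n ≤ b. The number 2ⁿ is coloured and exceeds n, so 2ⁿ > b. Hence Y ≺ 2ⁿ, a contradiction. ∎

**Lemma 9.** If PΩ injects into Y, then ¬(θ_r(Y) ∧ θ_r(PY)) for each r.

*Proof.* Let n witness θ_r(Y), and let n′ witness θ_r(PY).

From ¬(Y ≺ n) and Proposition 6(a) we get ¬(PY ≺ 2ⁿ). Since PY ≺ 2^{n′}, trichotomy gives n < n′. By Lemma 7, e(e(e(n))) ≤ n′.

We also have Y ≺ 2ⁿ, and hence PΩ ≺ 2ⁿ. Proposition 6(b) gives PY ≺ e(e(2n)). Since 2n ≤ 2ⁿ,

$$e(e(2n))\le e(e(e(n)))\le n'.$$

So PY ≺ n′, contrary to the choice of n′. ∎

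**Theorem 10.** Let Y = PPPX. In IHOL, the three implications

$$\theta_r(Y)\to\theta_r(PY)\qquad(r=0,1,2)$$

imply that the set N of Proposition 3 is a Peano system.

*Proof.* The type PX is inhabited, so A ↦ {z ∈ PX : A} injects Ω into PPX. Taking direct images injects PΩ into Y.

By Lemma 9 and the three implications, ¬θ_r(Y) holds for every r. By Lemma 8, Y is not bounded. Apply Proposition 3. ∎

The sentence θ_r(PY) results from θ_r(Y) by substituting PX for X. So the hypotheses are instances of *typical ambiguity*, the scheme φ(X) ↔ φ(PX).

Since IHOL is sound in elementary toposes, Theorem 10 also has a categorical reading. If a topos has an object X that satisfies the same higher-order sentences as PX, then it has a natural numbers object.

## 6. Proofs of Theorem A and Corollary B

We now work in iNF. The passage from NF to typical ambiguity is due to Specker [16]. We give the details to show that the version we need is intuitionistically valid.

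Write ιx = {x} and ι[a] = {ιx : x ∈ a}. For a fixed metatheoretic integer k, put V_k = {ιᵏx : x ∈ V}. Then V_{k+1} ⊆ V_k.

Relations and functions are sets of Kuratowski pairs. Thus x R y is stratified when x and y have the same type. A parameter may occur at several types in an instance of comprehension, since its occurrences can first be replaced by distinct variables.

Let Σ be a finite set of IHOL types that contains X and is closed under subexpressions. A *full structure* 𝒟 for Σ consists of a set D_τ for each τ ∈ Σ, subject to the following conditions.

- D₁ is a singleton.
- D_{ρ×τ} comes with projections to D_ρ and D_τ. Any x ∈ D_ρ and y ∈ D_τ are the projections of exactly one element.
- D_{Pτ} comes with a relation E_τ from D_τ to D_{Pτ}. Every subset of D_τ equals {x : x E_τ u} for exactly one u ∈ D_{Pτ}.

The interpretation in 𝒟 of an IHOL formula is stratified: give all its variables the same type. Hence comprehension holds in 𝒟, and the other axioms hold by definition. So 𝒟 satisfies every theorem whose proof uses only types in Σ.

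We need three facts about full structures.

**(i) For every sufficiently large d there is a full structure with D_X = V_d and, if PX ∈ Σ, D_{PX} = V_{d−1}.**

Put D₁ = {ιᵈ∅}, and proceed by recursion on types in the metatheory.

If D_τ ⊆ V_{k+1}, put b = {x : ι^{k+1}x ∈ D_τ} and define

$$D_{P\tau}=\{\iota^k s:s\subseteq b\},\qquad (\iota^{k+1}x)\ E_\tau\ (\iota^k s)\iff x\in s .$$

If D_ρ and D_τ are subsets of V_{k+2}, define

$$D_{\rho\times\tau}=\{\iota^k\langle x,y\rangle:\iota^{k+2}x\in D_\rho,\ \iota^{k+2}y\in D_\tau\},$$

with projections sending ιᵏ⟨x,y⟩ to ι^{k+2}x and ι^{k+2}y.

These definitions are stratified and satisfy the required conditions. Each step lowers the index of V_k by at most two, so a large d suffices. For τ = X take k = d−1. Then b = V, and D_{PX} = V_{d−1} because every object is a subset of V.

**(ii) Two full structures for Σ with the same base set satisfy the same sentences.**

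Extend the identity on the base to bijections between the remaining domains, by recursion on types. At a product type, match elements whose projections correspond. At a power type, match elements whose extensions correspond. These definitions are stratified, and fullness makes them bijections. The result is an isomorphism.

**(iii) The copy ι𝒟 is full and satisfies the same sentences as 𝒟.**

Here ι𝒟 has the domains ι[D_τ], and each relation R is replaced by {⟨ιx, ιy⟩ : x R y}. It is full because every subset of ι[a] has the form ι[b] with b ⊆ a. A metatheoretic induction on formulas shows that φ(x₁, …, x_j) holds in 𝒟 if and only if φ(ιx₁, …, ιx_j) holds in ι𝒟.

**Lemma 11.** Let φ(X) be an IHOL sentence. Suppose Σ contains PX and all the types in φ(X) and φ(PX). Then iNF proves that the structure in (i) satisfies φ(X) ↔ φ(PX).

*Proof.* By (iii), φ(PX) holds in 𝒟 if and only if it holds in ι𝒟. The domains of ι𝒟 at the types built over PX form a full structure for the types of φ(X). Its base is

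$$\iota[D_{PX}]=\iota[V_{d-1}]=V_d=D_X .$$

By (ii), this structure satisfies φ if and only if 𝒟 does. ∎

**Proof of Theorem A.** Let Σ contain the finitely many types used in the proof of Theorem 10, and take the structure in (i). By Lemma 11 it satisfies the three hypotheses of that theorem, and hence the conclusion.

We obtain a set N, an element 0 and an injective function s: N → N omitting 0. All three are definable without parameters. By fullness, induction holds for every subset of N. So N is a Peano system.

Addition, multiplication and order on N are defined by Dedekind's recursion argument, which is intuitionistic. Every arithmetical formula is stratified with all its number variables at one type. Hence induction holds for it, and HA is interpreted.

The set 𝔽 is the least set that contains zero = {∅} and contains

$$\kappa^+=\{u\cup\{z\}:u\in\kappa,\ z\notin u\}$$

whenever it contains κ and κ⁺ is inhabited. For n ∈ N put Iₙ = {i ∈ N : i < n}, and let c(n) be the set of all sets in bijection with Iₙ.

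Then c(0) = zero, c(n)⁺ = c(n+1), and each c(n) is inhabited. Stratified induction on N and on 𝔽 gives 𝔽 = {c(n) : n ∈ N}. By the pigeonhole principle, c(n) = c(n′) implies n = n′. So successor is total and injective on 𝔽 and omits zero. ∎

**Proof of Corollary B.** NFU is classical NF with extensionality restricted to objects that have elements. Infinity says that V is not finite.

Call y *stable* if ∀x (¬¬ x ∈ y → x ∈ y). Translate

- x = y as ¬¬(x = y), and
- x ∈ y as ¬¬(y is stable ∧ x ∈ y).

Extend this to a translation φ ↦ φ* by the Gödel–Gentzen clauses. It preserves stratification, and ¬¬φ* → φ* always holds. Hence it validates classical logic with equality.

For stratified φ, the set {x : φ*} is stable and witnesses the translated comprehension axiom.

For extensionality, suppose y and z are nonempty and coextensive in the translated sense. Then each is not not stable. The goal ¬¬(y = z) is a negation, so we may assume that both are stable. Translated membership in y and z is then actual membership, so y = z.

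For Infinity, put Jₙ = {x : ¬¬ x ∈ Iₙ} and 𝒞 = {y : ¬¬∃n ∈ N (y = Jₙ)}. These sets are stable. Moreover Jₙ ⊆ Jₙ₊₁ and n ∈ Jₙ₊₁ ∖ Jₙ. So, in the translated sense, 𝒞 is a nonempty family of sets with no maximal member under inclusion. In NFU this implies that V is not finite.

Finally, NFU + Infinity is equiconsistent with simple type theory with Infinity (Jensen [11]). The latter is equiconsistent with Mac Lane set theory (see Mathias [14]). ∎

## 7. Proof of Theorem C

This section is classical. We build a Kripke model with two nodes, a root and a top. The top will be a classical model of NF. An element of the root will consist of an element m of the top together with a set of root elements lying over members of m. This is the usual gluing construction. The difficulty is to solve the resulting equation for the root domain.

Fix a model 𝒩 of NF + Con(NF). We use these standard facts about NF (see [7]).

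- There is an ordered pair ⟨x,y⟩ that has the same type as x and y. We use this pair from now on.
- The Schröder–Bernstein theorem holds.
- The set ℕ of finite cardinals satisfies Peano arithmetic.
- The operation T|a| = |ι[a]| is an automorphism of (ℕ, +, ·), although it need not be a set. The formula b = Ta is stratified with b one type above a.
- |{i ∈ ℕ : i < n}| = T²n for n ∈ ℕ, and |Pa| = 2^{T|a|} for finite a.

### Step 1. A graph satisfying NF

Let δ_k(x) say that there is a chain x ∋ x₁ ∋ ⋯ ∋ x_k. Extend NF by a function symbol f, which is not allowed in comprehension, and the axioms

$$\exists y\in x\ \delta_k(y)\ \to\ f(x)\in x\wedge\delta_k(f(x))\qquad(k\ge0).$$

The axioms with k ≤ k₀ are the Skolemization of a logical truth: choose an element of x satisfying δ_k for the largest possible k ≤ k₀. So Peano arithmetic proves that the extension is consistent if NF is.

The arithmetized completeness theorem [13] states that, provably in Peano arithmetic, a consistent recursive theory has an arithmetically definable model with a definable satisfaction relation. Applied in 𝒩, it gives a model (ℕ, R, f) of the extension, defined by arithmetical formulas without parameters. In particular,

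$$a\,R\,b\iff Ta\ R\ Tb .$$

Regard each m ∈ ℕ as the root of a pointed graph, in which the children of b are the a with a R b. Working in 𝒩, let H be the set of m whose graph has finite height. That is, m ∈ H if for some k ∈ ℕ there is no descending chain of length k from m. Children of members of H belong to H. Conversely,

$$\text{every } m\notin H \text{ has a child outside } H. \tag{3}$$

Indeed, for every k such an m has a child satisfying δ_k. So f(m) is a child that satisfies every δ_k.

By extensionality and induction on k, there are only finitely many nodes of height less than k. So we can define w: H → ℕ by recursion on height:

$$w(m)=2^{v(m)},\qquad\text{where }\ v(m)=\sum_{a\,R\,m}w(a).$$

The set H and the functions v and w are arithmetically definable without parameters. Hence H is invariant under T, and v and w commute with T.

### Step 2. The top node

Define a ε b to mean Ta R b. We claim that (ℕ, ε), viewed from outside 𝒩, is a model of NF.

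Let φ be stratified, and let its free variable xᵢ have type tᵢ. Since T is an automorphism of (ℕ, R), induction on φ gives

$$(\mathbb N,\varepsilon)\models\varphi(a_1,\dots,a_j)\iff(\mathbb N,R)\models\varphi(T^{-t_1}a_1,\dots,T^{-t_j}a_j).$$

All axioms of NF are stratified sentences, so the claim follows.

Note that a ε b is a stratified formula of 𝒩, with b one type above a.

### Step 3. The root domain

In 𝒩, define

$$M_m=\begin{cases}\{m\}\times\{i\in\mathbb N:i<w(m)\}&\text{if }m\in H,\\ \{m\}\times V&\text{if }m\notin H.\end{cases}$$

Let M be the union of the sets M_m, and let π: M → ℕ be the first projection. Put

$$Z_m=\{x\in M:\pi x\ \varepsilon\ m\},\qquad Q_m=\{\langle m,S\rangle:S\subseteq Z_m\},\qquad Q=\bigcup_m Q_m .$$

These definitions are stratified, with m and S one type above x.

**Lemma 12.** In 𝒩 there is a bijection β: M → Q that maps each M_m onto Q_m.

*Proof.* First let m ∈ H. The a with a ε m are exactly the children of T⁻¹m, and they lie in H. So Z_m is in bijection with {i : i < v(T⁻¹m)}. Therefore

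$$|Z_m|=T^2v(T^{-1}m)=Tv(m),\qquad |Q_m|=2^{T^2v(m)}=T^2w(m)=|M_m| .$$

Order M_m by its second coordinate. Order Z_m ⊆ ℕ × ℕ lexicographically, and order its subsets by first difference. This orders Q_m. Let β on M_m be the unique order isomorphism onto Q_m. The description is stratified and uniform in m, so it defines a single function on the part of M over H.

Now consider the parts of M and Q over ℕ ∖ H. For m ∉ H we have Q_m ⊆ M_m, which gives one injection.

By (3) and the T-invariance of H, there is a least a ∉ H with a ε m. Call it a(m). Then {a(m)} × V ⊆ Z_m, so

$$\langle m,u\rangle\ \mapsto\ \langle m,\ \{a(m)\}\times u\rangle$$

is an injection in the other direction. It is a set of 𝒩, because a(m) and the elements of u are one type below m and u.

Both injections preserve m. The Schröder–Bernstein bijection agrees at each point with one injection or with the inverse of the other. So it also preserves m. ∎

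For y ∈ M, write β(y) = ⟨πy, S(y)⟩.

### Step 4. The Kripke model

The top node is (ℕ, ε). The root has domain M, and it forces x ∈ y exactly when x ∈ S(y). Equality at each node is identity, and the transition map is π.

Since S(y) ⊆ Z_{πy}, the map π preserves membership. So this is a Kripke model of intuitionistic logic with equality. (Transition maps need not be injective.) The top satisfies NF, so it remains to check the axioms at the root.

*Extensionality.* Suppose the root forces that y and y′ have the same members. Then S(y) = S(y′). Also πy and πy′ have the same members at the top, so πy = πy′. Hence β(y) = β(y′), and y = y′.

*Comprehension.* Let φ(x, z̄) be stratified, with parameters z̄ in M.

The formulas x ∈ S(y) and a ε b are stratified in 𝒩 with the same type difference as membership, and the function π preserves types. By induction on φ, both "the top satisfies φ" and "the root forces φ" are therefore stratified formulas of 𝒩. Hence

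$$S=\{x\in M:\text{the root forces }\varphi(x,\bar z)\}$$

is a set of 𝒩.

By Step 2 there is m ∈ ℕ whose ε-members are exactly the a for which the top satisfies φ(a, πz̄). Persistence of forcing gives S ⊆ Z_m. So ⟨m, S⟩ ∈ Q, and we may put y = β⁻¹⟨m, S⟩. The members of y at the root, and of πy at the top, are exactly the elements satisfying φ at that node. Thus the root forces ∀x (x ∈ y ↔ φ).

So the root forces iNF.

*Failure of excluded middle.* Take any x ∈ M. Let m be the universal set of the top, and put y = β⁻¹⟨m, ∅⟩. The root does not force x ∈ y. It does not force ¬ x ∈ y either, since πx ε πy. Hence the root does not force σ.

The top satisfies σ, so the root does not force ¬σ. By soundness, iNF does not prove σ ∨ ¬σ. ∎
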